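\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\def\D{\mathcal{D}_\epsilon}
\def\P{\mathcal{P}}
\def\E{\mathcal{E}}
\def\Le{\mathcal{L}_{\epsilon,n}}
\def\Sk{\mathcal{S}^\kappa}
\def\one{\mathbf{1}}

\title{Long-time dynamic isoperimetry and the equivalence of\\ geometric and probabilistic coherence in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coherent sets of an unsteady flow can be defined geometrically, as sets whose boundaries remain short, or probabilistically, as sets that lose little mass under small diffusion.
The known links between these definitions fix the flow duration and let the diffusion vanish.
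We prove that the definitions agree in the opposite regime, where the flow runs long enough for chaotic stretching to reach the diffusion scale.
For every smooth, statistically stationary, area-preserving flow on the two-torus, a probabilistically coherent set of any size can be altered by a small fraction of its area so that its boundary grows at an arbitrarily small exponential rate.
We also determine all coherent sets; in particular, distinct chaotic seas are separated by material boundaries of subexponential length.
As a consequence, such a flow dissipates a fixed fraction of every passive scalar on the optimal time scale $|\log\kappa|$ if and only if its dynamic Cheeger constant grows exponentially.
An equivalent condition is that the two-point motion is ergodic and every trajectory is stretched exponentially.
No rate of mixing is assumed.
\end{abstract}

\section{Introduction}

A coherent set is a body of fluid that travels through an unsteady flow while exchanging little with its surroundings.
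Let $T^{(k)}$ be the area-preserving map that advances the fluid from time $0$ to time $k$.
Dynamic isoperimetry, introduced by Froyland \cite{F15}, regards a set $A$ as coherent if the boundaries of $A,T^{(1)}A,\ldots,T^{(n)}A$ are short compared with the area of $A$.
The transfer operator approach \cite{FSM10,F13} perturbs each particle by a distance $\epsilon$ before and after applying $T^{(n)}$, and regards $A$ as coherent if most of its particles still arrive in $T^{(n)}A$.
A third family of methods works with the stretching of individual trajectories; see \cite{Haller}.

A short boundary lets little mass through, so geometric coherence implies probabilistic coherence.
The converse is what would justify searching for coherent sets by geometry alone.
The available results hold for a fixed duration as the diffusion tends to zero.
In that limit the diffusive transfer operator is governed by the dynamic Laplacian \cite{F15,FK,KK,KS}, and the leakage from a smooth set by a weighted boundary length \cite{SKJ}.
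However, in that limit every smooth set retains almost all of its mass.
Diffusion distinguishes a vortex from a patch of chaotic fluid only when $n$ is at least of order $\log(1/\epsilon)$.

For such durations the converse meets two obstacles.
A filament of negligible area is invisible to diffusion, yet it may be exponentially long, and removing it at one time may create a filament at another.
Moreover, a set may be stretched enormously and then reassembled before the final time.
For arbitrary time dependence the converse is in fact false (Section \ref{sect:examples}).

Our main contribution is to prove the converse for all statistically stationary smooth flows on the two-torus.
These include periodic, quasi-periodic, chaotically forced and random flows.
Theorem \ref{classthm} identifies the sets that remain coherent for long times, and shows that they are the same for both definitions.
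Theorem \ref{mainthm} is a uniform statement, covering sets that depend on $n$ and $\epsilon$ and have arbitrarily small area.

In Section \ref{sect:spec} we deduce a geometric characterisation of optimal enhanced dissipation.
The qualitative phenomenon was characterised for steady flows in \cite{CKRZ}.
General quantitative criteria start from a mixing rate, and obtain a dissipation time $O(|\log\kappa|^2)$ at diffusivity $\kappa$ from exponential mixing \cite{FI,CDE,CIRS}.
The optimal order $|\log\kappa|$ has been established for particular classes of flows, e.g.\ in \cite{BBPS,ELM}.
Theorems \ref{specthm} and \ref{dissthm} give necessary and sufficient conditions for this order in terms of the dynamic Cheeger constant, the dynamic Laplacian, or finite-time Lyapunov exponents.

The proofs draw on smooth ergodic theory.
The decomposition into chaotic seas goes back to Pesin \cite{Pesin}.
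The use of quadrilaterals bounded by stable and unstable curves comes from \cite{RRTU,BCS}.
The closest precedent for Proposition \ref{barrier} is the theorem of Buzzi, Crovisier and Sarig \cite{BCS} that distinct homoclinic classes of a $C^\infty$ surface diffeomorphism meet in a set of zero entropy.
Our subdivision of curves follows Yomdin \cite{Yomdin} and Burguet \cite{Burguet}, and Proposition \ref{nosmall} adapts Burguet's geometric times and the limiting construction of \cite{ABV}.
The proofs are collected in the appendices.

\section{Background}

\subsection{Stationary flows}

Let $M=\mathbb{R}^2/\mathbb{Z}^2$, with area $\ell$ and one-dimensional Hausdorff measure $\ell_1$.
The perimeter $\Per(A)$ is the total variation of $\one_A$; it is at most $\ell_1(\partial A)$, with equality for smooth boundaries.
Unmarked norms of functions are $L^2$ norms, and $L^2_0$ is the subspace of functions with mean zero.

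Let $\mathcal{K}$ be a set of area-preserving diffeomorphisms of $M$ that is compact in the $C^\infty$ topology, and let $\sigma$ be the shift on $\Omega=\mathcal{K}^{\mathbb{Z}}$.
A \emph{stationary flow} is an ergodic $\sigma$-invariant probability measure $\mathbb{P}$ on $\Omega$; we fix one throughout.
A time-periodic flow corresponds to a set $\mathcal{K}$ with one element.
For $\omega=(T_k)_{k\in\mathbb{Z}}$ and $k>0$ put
\[
T^{(k)}=T_k\circ\cdots\circ T_1,\qquad T^{(0)}=\mathrm{id},\qquad T^{(-k)}=(T_0\circ\cdots\circ T_{1-k})^{-1},
\]
and write $\P^{(k)}f=f\circ(T^{(k)})^{-1}$.
The \emph{$q$-point motion} is the map $(\omega,x_1,\ldots,x_q)\mapsto(\sigma\omega,T_1x_1,\ldots,T_1x_q)$, which preserves $\mathbb{P}\times\ell^q$.
The one-point motion is denoted by $\Theta$.
The chaotic region is
\[
H=\Big\{(\omega,x):\limsup_{n\to\infty}\tfrac1n\log\|DT^{(n)}(x)\|>0\Big\},
\]
and a subscript, as in $H_\omega$, denotes a fibre.

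\subsection{Geometric and probabilistic coherence}

The dynamic Cheeger constant and the dynamic Laplacian of \cite{F15} are
\[
\mathbf{h}^D_n=\inf_{0<\ell(A)\le1/2}\frac{\frac1n\sum_{k=0}^{n-1}\Per(T^{(k)}A)}{\ell(A)},\qquad
\hat\triangle^{(n)}=\frac1n\sum_{k=0}^{n-1}(\P^{(k)})^*\triangle\P^{(k)}.
\]
If $\lambda_2^{(n)}<0$ is the first nontrivial eigenvalue of $\hat\triangle^{(n)}$, the dynamic Cheeger inequality \cite[\S3.3]{F15} reads
\begin{equation}\label{cheeger}
\mathbf{h}_n^D\le2|\lambda_2^{(n)}|^{1/2}.
\end{equation}

For $0<\epsilon<1/4$, let $\D$ average over discs of radius $\epsilon$.
The operator of \cite{F13} for the duration $n$ is $\Le=\D\P^{(n)}\D$.

\begin{definition}
A set $A$ of positive area is \emph{$(\epsilon,\eta,n)$-coherent} if $\langle\Le\one_A,\one_{T^{(n)}A}\rangle\ge(1-\eta)\ell(A)$.
\end{definition}

With $B=T^{(n)}A$, the elementary link between the two notions is
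\begin{equation}\label{easy}
\ell(A)-\langle\Le\one_A,\one_B\rangle\le\|\D\one_A-\one_A\|_1+\|\D\one_B-\one_B\|_1\le\epsilon(\Per A+\Per B).
\end{equation}

\section{Dynamic isoperimetry over long times}

\subsection{Classification of coherent sets}

Our first result concerns a fixed set.

\begin{theorem}\label{classthm}
For $\mathbb{P}$-almost every $\omega$, the set $H_\omega$ splits, modulo null sets, into at most countably many sets of positive area, called \emph{seas}, such that the following are equivalent for every measurable $E\subset M$.
\begin{enumerate}
\item[(i)] There are sets $E_n$ with $\ell(E\,\Delta\,E_n)\to0$ and $\max_{0\le k\le n}\Per(T^{(k)}E_n)\le e^{o(n)}$.
\item[(ii)] There are $n_j\to\infty$ and $\epsilon_j=e^{-o(n_j)}$ with $\langle\mathcal{L}_{\epsilon_j,n_j}\one_E,\one_{T^{(n_j)}E}\rangle\to\ell(E)$.
\item[(iii)] Every sea is contained in $E$ or in $M\setminus E$, modulo null sets.
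\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:class}.\end{proof}

The seas are only measurable sets, and their boundaries may be very irregular.
Nevertheless, the implication (iii)$\Rightarrow$(i) encloses each of them, up to a small error in area, by a material boundary that escapes exponential stretching.

\subsection{Coherent sets have short material boundaries}

An optimal coherent set depends on $n$ and $\epsilon$, and its area may tend to zero.
Our main result covers such sets.

\begin{theorem}\label{mainthm}
For $\mathbb{P}$-almost every $\omega$ and every $\delta>0$ there is $\eta>0$ with the following property.
If $n\ge\eta^{-1}\log(1/\epsilon)$ and $A$ is $(\epsilon,\eta,n)$-coherent, then there is a set $A'$ with
\[
\ell(A\,\Delta\,A')\le\delta\,\ell(A)\qquad\text{and}\qquad\max_{0\le k\le n}\Per(T^{(k)}A')\le e^{\delta n}\ell(A').
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

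The hypothesis involves only the times $0$ and $n$, while the conclusion holds at every intermediate time.
Stationarity thus prevents a coherent set from being stretched exponentially and then reassembled.
The reason is that a stretched set contains many curves of definite length.
These cross families of stable manifolds of definite area, and coherence at time $n$ forces the set to contain those manifolds almost entirely.

\section{Spectral properties and enhanced dissipation}\label{sect:spec}

\subsection{Flows without coherent sets}

The isoperimetric, probabilistic, spectral and trajectory-based approaches each suggest a criterion for the absence of coherent sets.

\begin{theorem}\label{specthm}
For $\mathbb{P}$-almost every $\omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\liminf_{n\to\infty}\frac1n\log\mathbf{h}_n^D>0$.
\item[(b)] There is $\eta>0$ such that $\|\Le\|_{L^2_0\to L^2_0}\le1-\eta$ whenever $n\ge\eta^{-1}\log(1/\epsilon)$.
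\item[(c)] The two-point motion is ergodic and $\liminf_{n\to\infty}\frac1n\log|\lambda_2^{(n)}|>0$.
\item[(d)] The two-point motion is ergodic and
\begin{equation}\label{stretch}
\liminf_{n\to\infty}\frac1n\log\Big(\min_{x\in M}\max_{0\le k\le n}\|DT^{(k)}(x)\|\Big)>0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:spec}.\end{proof}

The implication (c)$\Rightarrow$(a) reverses (\ref{cheeger}) at the level of exponential growth.
For a time-periodic flow, ergodicity of the two-point motion is weak mixing.
Condition (\ref{stretch}) involves no invariant cones or splitting, and allows stretching to be undone later.

\subsection{Continually present diffusion}

Suppose now that $T_k$ is the flow map over $[k-1,k]$ of a divergence-free field $u(t,x)$, piecewise continuous in $t$, with each spatial derivative bounded uniformly in $t$.
Let $\Sk_t$ be the solution operator of $\partial_tf+u\cdot\nabla f=\kappa\triangle f$ from time $0$ to time $t$.

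\begin{theorem}\label{dissthm}
For $\mathbb{P}$-almost every $\omega$, conditions (a)--(d) are also equivalent to:
\begin{enumerate}
\item[(e)] There is $C$ such that $\limsup_{\kappa\to0}\|\Sk_{C|\log\kappa|}\|_{L^2_0\to L^2_0}<1$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:spec}.\end{proof}

For a time-periodic flow (e) can be iterated, and it says precisely that the time needed to halve the norm of every mean-zero scalar is $O(|\log\kappa|)$.

\section{Examples}\label{sect:examples}

We use the bound $\Per(B)\ge2\pi|\zeta|\,|\widehat{\one_B}(\zeta)|$, $\zeta\in\mathbb{Z}^2$.
Let $A_0=\{0<x_1<1/2\}$.
Every $A'$ with $\ell(A_0\,\Delta\,A')\le1/10$ has $|\widehat{\one_{A'}}(1,0)|\ge1/5$.

\subsection{Linear shear}
For $T(x_1,x_2)=(x_1+x_2,x_2)$ there are no seas, so every set satisfies the conditions of Theorem \ref{classthm}.
Every $A'$ as above has $\Per(T^nA')\ge n$.
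Subexponential growth therefore cannot be replaced by boundedness.

\subsection{The cat map and its reversal}
For a hyperbolic automorphism $T$, the complement of a small disc is coherent for all $n$, although its boundary grows exponentially.
Thus one cannot take $A'=A$ in Theorem \ref{mainthm}.

Now apply $T$ for $m_1$ steps, $T^{-1}$ for $m_1$ steps, $T$ for $m_2$ steps, and so on, with $m_j$ increasing rapidly.
At the times $n_j=2(m_1+\cdots+m_j)$ the flow map is the identity, so $A_0$ is $(\epsilon,4\epsilon,n_j)$-coherent for every $\epsilon$.
Yet every $A'$ as above has perimeter at least $e^{cn_j}$ at time $n_j-m_j$.
Hence stationarity cannot be omitted.

\subsection{The standard map and random shears}
Theorems \ref{classthm} and \ref{mainthm} apply to the standard map at every parameter value, with no knowledge of its islands or ergodic components.
Alternating sine shears with independent uniform phases mix exponentially almost surely \cite{BCG}.
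They therefore satisfy (b), and hence all of (a)--(e).

\section{Conclusion}
For stationary smooth flows on the two-torus, dynamic isoperimetry and the transfer operator select the same coherent sets at the level of exponential rates, and the dynamic Cheeger constant decides whether dissipation takes place in logarithmic time.
Our proof uses compactness and gives no explicit value of $\eta$.
It relies on dimension two and on $C^\infty$ smoothness.
We do not know whether (a)--(e) imply exponential decay of correlations for time-periodic flows, and we do not construct a $C^\infty$ time-periodic velocity field satisfying them.

\appendix

\section{Preliminary results}

Some sets below, such as the union of the leaves meeting a Borel set, are analytic and hence universally measurable; we do not comment on this again.

\subsection{Pesin blocks}

Let $W^s(x)$ be the set of $y$ for which $d(T^{(m)}x,T^{(m)}y)\to0$ exponentially as $m\to+\infty$.
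Define $W^u(x)$ using $m\to-\infty$.

\begin{definition}
A \emph{block} is a compact set $\Lambda\subset H$, together with an integer $K$ and a parallelogram $R\subset M$ with rational vertices, identified affinely with $[-1,1]^2$, having the following properties.
\begin{enumerate}
\item[(B1)] $\Lambda_\omega\subset[-\frac1{10},\frac1{10}]^2$. Through each $x\in\Lambda_\omega$ pass a \emph{stable leaf} and an \emph{unstable leaf}, tangent at $x$ to the Oseledets directions. They are smooth graphs of slope at most $1/10$ over the vertical and horizontal sides of $R$, respectively, and depend continuously on $(\omega,x)$. Leaves of the same kind over the same $\omega$ are equal or disjoint.
\item[(B2)] Each stable leaf $W$ satisfies $\diam T^{(m)}W\le Ke^{-m/K}$ for $m\ge0$.
\item[(B3)] If $E$ is a measurable union of stable leaves over $\omega$, and $\gamma\subset R$ is a $C^2$ graph of slope at most $1$ over the horizontal side, then $K^{-1}\ell(E)\le\ell_1(\gamma\cap E)\le K\ell(E)$.
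\item[(B4)] Suppose a path in $R$ has its endpoints on opposite sides of the stable leaf of $x\in\Lambda_\omega$. For all large $m$ with $\Theta^m(\omega,x)\in\Lambda$, its image under $T^{(m)}$ contains a path in $R$ joining the left and right sides.
\end{enumerate}
Properties (B2)--(B4) must also hold for unstable leaves, with time reversed and the two axes exchanged.
\end{definition}

\begin{theorem}[Pesin theory]\label{pesin}
For every $\Theta$-invariant probability measure $\mu$ there is a countable family of blocks such that $\mu$-almost every point of $H$ belongs to blocks with arbitrarily small homothetic parallelograms.
For $\mu$-almost every $(\omega,x)$ in a block $\Lambda$, the set $W^u(x)$ is the union of the images of the unstable leaves at the past returns $\Theta^{-m}(\omega,x)\in\Lambda$, and symmetrically for $W^s(x)$.
\end{theorem}

This collects the stable manifold theorem, the absolute continuity theorem and the inclination lemma; see \cite[Ch.~7--8]{BP}, and \cite[Ch.~III]{LQ}, \cite{KL} for random maps.
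Blocks are small pieces of compact sets on which the Lyapunov charts are continuous and of uniform size.
Property (B4) holds because in these charts the horizontal distance to the local stable manifold is expanded, while the vertical distance to the local unstable manifold is contracted.

We record three consequences of (B3).
By Fubini's theorem, the area of a subset $F$ of the union of the unstable leaves is comparable to $\int\ell_1(F\cap W)\,dm(W)$, where $m$ is the image of area on the space of leaves.
Consequently, for unions $E^s,E^u$ of stable and unstable leaves,
\begin{equation}\label{product}
\ell(E^s\cap E^u)\asymp\ell(E^s)\,\ell(E^u),
\end{equation}
with constants depending only on the block.
It also follows that, for almost every $\omega$ and every null set $N\subset M$,
\begin{equation}\label{ac}
\ell_1(W^u(y)\cap N)=\ell_1(W^s(y)\cap N)=0\quad\text{for almost every }y\in H_\omega.
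\end{equation}
Finally, the leaves meeting a disc of radius $s$ have total area $O(s)$, so
\begin{equation}\label{lip}
\text{the leaves that meet a set of zero length have total area zero.}
\end{equation}

\begin{lemma}\label{box}
If $\one_B$ is constant on $W\setminus N$ for each leaf $W$ of a block $\Lambda$ over $\omega$, then $\ell(\Lambda_\omega\cap B)\,\ell(\Lambda_\omega\setminus B)\le C_\Lambda\ell(N)$.
\end{lemma}
\begin{proof}
Let $E_1^s$ be the union of the stable leaves meeting $B\setminus N$, and $E_0^s$ the union of the others.
Define $E_1^u,E_0^u$ likewise.
Both $E_1^s\cap E_0^u$ and $E_0^s\cap E_1^u$ lie in $N$, so (\ref{product}) gives $\ell(E_1^s\cap E_1^u)\,\ell(E_0^s\cap E_0^u)\le C\ell(N)^2$.
Outside $N$, the sets $\Lambda_\omega\cap B$ and $\Lambda_\omega\setminus B$ lie in $E_1^s\cap E_1^u$ and $E_0^s\cap E_0^u$, respectively.
\end{proof}

\begin{lemma}\label{crossing}
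Let $Y$ be a path-connected set with more than one point, and let $\nu$ be a nonzero finite measure on $\Lambda_\omega\cap\overline Y$ giving no mass to any leaf.
Then a path in $Y\cap R$ has its endpoints on opposite sides of the stable leaves through a set of positive $\nu$-measure, or the same holds for unstable leaves.
\end{lemma}
\begin{proof}
Each family of leaves is ordered like a compact subset of the line, and $\nu$ projects to a measure without atoms on it.
So for $\nu$-almost every $x$, both leaves through $x$ are accumulated from both sides by the support of the projected measure.
Around such a point choose two nested quadrilaterals bounded by leaves, so small that the outer one does not contain $Y$, and such that each of the four open strips between corresponding sides has positive measure.
A path in $Y$ runs from the interior of the inner quadrilateral to the boundary of the outer one.
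Stopped at its first arrival there, it traverses one of the four strips.
\end{proof}

\subsection{Subdivision of curves}\label{sect:curves}

Let the integer $L\ge2$ bound $\|DT^{\pm1}\|$ for $T\in\mathcal{K}$.
The \emph{speed} of $\gamma:[0,1]\to M$ is $|\gamma|=\max|\gamma'|$.
Given $r\ge3$, call $\gamma$ \emph{balanced} if $|\gamma|>0$ and $|\gamma^{(s)}(t)|\le|\gamma|/10$ for $2\le s\le r$ and all $t$; then $|\gamma'(t)|\ge0.9|\gamma|$.
A \emph{piece} of $\gamma$ is its restriction to a subinterval, affinely reparametrised by $[0,1]$, and its \emph{weight} is the length of that subinterval.
Pieces of weight at most $1/2$ of a balanced curve are balanced.
The following is a version of the reparametrisation lemmas in \cite{Yomdin,Burguet}.

\begin{lemma}\label{reparam}
For every $\delta>0$ there are $r\ge3$, $p\ge1$ and $0<\rho<L^{-p}/10$ with the following property.
If $g$ is a composition of $p$ maps from $\mathcal{K}\cup\mathcal{K}^{-1}$, and $\gamma$ is balanced with $|\gamma|\le\rho$, then $g\circ\gamma$ splits into at most $e^{\delta p}/8$ balanced pieces of weight at most $1/2$.
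\end{lemma}
\begin{proof}
Put $v=(g\circ\gamma)'/|\gamma|$, so that $0.9L^{-p}\le|v(t)|\le L^p$.
The chain rule gives $|v^{(r-1)}(t)|\le L^p/10+C_{p,r}\rho\le L^p$ if $\rho$ is small in terms of $p$ and $r$.
Cut $[0,1]$ into $\lceil(100L^{2p})^{1/(r-1)}\rceil$ equal intervals.
On each of them, rescaled to $[0,1]$, $v$ differs from a polynomial $P$ of degree at most $r-2$ by a function whose derivatives of orders $0,\ldots,r-1$ are at most $L^{-p}/100$.
If $|P(t)|$ is not constant, cut again wherever $|P(t)|^2$ is an integer power of $2$.
This creates at most $C_{r,L}\,p$ intervals, on each of which $|P(t)|$ varies by a factor of at most $\sqrt2$.
After rescaling, Markov's inequality for polynomials gives $\max|v^{(s)}|\le C_r\min|v|$ for $1\le s\le r-1$.
A final cut into $\lceil10C_r\rceil$ equal parts produces balanced pieces.
Their number is at most $C'_{r,L}\,pL^{2p/(r-1)}$.
Choose $r$ large, then $p$ large, then $\rho$ small.
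\end{proof}

Starting with a straight segment of length at most $\rho$, we form successive \emph{generations} of balanced curves of speed at most $\rho$.
To each curve of the current generation apply the next $p$ maps, and make the \emph{first cut} given by Lemma \ref{reparam}.
Then make a \emph{second cut}, dividing each piece of speed $s>\rho$ into $\lceil s/\rho\rceil\le L^p$ equal pieces.
Curves produced by a second cut are called \emph{full}; their speeds lie in $[\rho/3,\rho]$.

Let $d_n(x,y)=\max_{0\le k\le n}d(T^{(k)}x,T^{(k)}y)$, and let $B$ be a $d_n$-ball of radius $\rho/2$.
We obtain Yomdin's estimate
\begin{equation}\label{yomdin}
\int_{T^{(k)}B}\big\|D\big(T^{(m)}\circ(T^{(k)})^{-1}\big)\big\|\,d\ell\le Ce^{\delta n},\qquad0\le k,m\le n.
\end{equation}
Indeed, $T^{(k)}B$ lies in a disc of radius $\rho/2$.
Form the generations of a horizontal or vertical chord of this disc, moving from time $k$ towards time $m$.
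A balanced curve is nearly straight, so at most $8$ of the curves made by one second cut meet a given disc of radius $\rho/2$.
Thus at most $e^{\delta pi}$ curves of generation $i$ meet the image of $B$.
The part of the chord in $T^{(k)}B$ therefore has length at most $Ce^{\delta n}$ at time $m$.
Integration over chords gives (\ref{yomdin}).

\subsection{Exceptional sets}

Define
\[
\E_\epsilon(f)=\frac1{\pi\epsilon^2}\int_{|h|\le\epsilon}\|f(\cdot+h)-f\|^2\,dh.
\]
Then $\E_\epsilon(\one_B)=\|\D\one_B-\one_B\|_1$.
The kernel of $\D^2$ is at least one quarter of the kernel of $\D$, so
\begin{equation}\label{energy}
\|f-\D f\|^2\le\E_\epsilon(f)\le8(\|f\|^2-\|\D f\|^2).
\end{equation}

\begin{lemma}\label{lusin}
For every $B\subset M$ there is an \emph{exceptional set} $N$ with $\ell(N)\le4\E_\epsilon(\one_B)$ such that $\one_B(x)=\one_B(y)$ whenever $x,y\notin N$ and $d(x,y)\le\epsilon/2$.
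\end{lemma}
\begin{proof}
Let $N$ consist of the $x$ for which $\one_B\ne\one_B(x)$ on at least a quarter of the $\epsilon$-disc about $x$.
Chebyshev's inequality bounds $\ell(N)$.
If $d(x,y)\le\epsilon/2$, the two discs share at least $9/16$ of their area.
For $x,y\notin N$ they therefore share a point where $\one_B$ equals both $\one_B(x)$ and $\one_B(y)$.
\end{proof}

A \emph{coherent sequence} consists of $(\epsilon_j,\eta_j,n_j)$-coherent sets $A_j$ with $\eta_j\to0$ and $\log(1/\epsilon_j)=o(n_j)$.
We often omit the index $j$.
The Cauchy--Schwarz inequality gives $\|\D\one_B\|\ge(1-\eta)\|\one_B\|$ for both $B=A$ and $B=T^{(n)}A$.
By (\ref{energy}) and Lemma \ref{lusin}, there is a set $N$ with $\ell(N)\le128\eta\,\ell(A)$ such that
\begin{equation}\label{ends}
\one_A(x)=\one_A(y)\quad\text{if }x,y\notin N\text{ and }\min\{d(x,y),d(T^{(n)}x,T^{(n)}y)\}\le\epsilon/2.
\end{equation}

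For $\chi>0$, the set of strongly stretched points is
\[
G_{n,\chi}=\Big\{x:\max_{0\le k\le n}\|DT^{(k)}(x)\|>e^{\chi n}\Big\}.
\]

\begin{lemma}\label{weak}
Let $n$ be large in terms of $\chi$.
\begin{enumerate}
\item[(i)] If $x\notin G_{n,\chi}$, then $\|DT^{(k)}(y)\|\le2e^{\chi n}$ for $0\le k\le n$ and $d(x,y)\le e^{-4\chi n}$.
\item[(ii)] If $N$ is an exceptional set for $A$ at a scale $\epsilon\ge2e^{-4\chi n}$, there is a set $Q$ with $A\setminus(G_{n,\chi}\cup N)\subset Q\subset A\cup N$ and $\Per(T^{(k)}Q)\le32e^{5\chi n}\ell(Q)$ for $0\le k\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $B_k(y)=DT^{(k)}(x)^{-1}DT^{(k)}(y)$, and recall that an area-preserving $2\times2$ matrix has the same norm as its inverse.
If $\|B_k\|\le2$ on the disc, then $d(T^{(k)}x,T^{(k)}y)\le2e^{-3\chi n}$, and the chain rule gives $\|B_{k+1}\|\le(1+Ce^{-\chi n})\|B_k\|$.
The induction closes because $(1+Ce^{-\chi n})^n\le2$.

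(ii) Tile $M$ by squares of side $b\in[e^{-4\chi n}/4,e^{-4\chi n}/2]$, and let $Q$ be the union of those meeting $A\setminus(G_{n,\chi}\cup N)$.
The inclusions follow from Lemma \ref{lusin}.
By (i), each of these $\ell(Q)/b^2$ squares has images of perimeter at most $8be^{\chi n}$.
\end{proof}

\section{Proof of Theorem \ref{classthm}}\label{app:class}

\subsection{Seas}

Fix the blocks given by Theorem \ref{pesin} for $\mathbb{P}\times\ell$.
A \emph{cell} is a set of positive area of the form $(T^{(k)})^{-1}\Lambda_{\sigma^k\omega}$, where $\Lambda$ is one of these blocks and $k\in\mathbb{Z}$.
Join two cells if their intersection has positive area.
A \emph{sea} is the union of the cells in a connected component of the resulting graph.
For almost every $\omega$ the seas partition $H_\omega$ modulo null sets, and $T_1$ maps them to the seas of $\sigma\omega$.
We begin with a form of Hopf's argument.

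\begin{lemma}\label{hopf}
Let $E\subset(\Omega\times M^q)\times M$ be invariant under the $(q+1)$-point motion.
For almost every $\xi\in\Omega\times M^q$ there is a null set $N$ such that $\one_{E_\xi}$ is constant on $W^s(x)\setminus N$ and on $W^u(x)\setminus N$ for every $x$.
Moreover, $E_\xi$ contains or misses each sea, modulo null sets.
\end{lemma}
\begin{proof}
Choose $\epsilon_i\to0$ with $\int\E_{\epsilon_i}(\one_{E_\xi})\,d\xi\le2^{-i}$, and integers $m_i\ge i\log(2/\epsilon_i)$.
By invariance, for almost every $\xi$ the exceptional sets of $T^{(\pm m_i)}E_\xi$ at scale $\epsilon_i$ have summable areas.
Pull them back to time $0$, and let $N$ be the null set of points lying in infinitely many of them.
Two points of $W^s(x)$ are within $\epsilon_i/2$ of each other at time $m_i$ for large $i$, and likewise for $W^u(x)$ at time $-m_i$.
This proves the first claim.
By Lemma \ref{box}, $E_\xi$ contains or misses each cell, and hence each sea.
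\end{proof}

Apply the lemma to the set of $(\omega,y,z)$ such that $y$ and $z$ lie in a common cell.
For almost every $y$ in a sea $S$, the union of the cells containing $y$ must equal $S$ modulo null sets.
So $\one_S$ satisfies the first conclusion of Lemma \ref{hopf}, with a null set $N_S$.
Also, almost every pair in $S\times S$ lies in a common cell.
The ergodic theorem for the two-point motion now shows that
\begin{equation}\label{joint}
\begin{gathered}
\text{almost every pair in $S\times S$ visits some block simultaneously}\\
\text{with positive frequency, in both forward and backward time.}
\end{gathered}
\end{equation}

\begin{proposition}\label{nocut}
For almost every $\omega$, every coherent sequence and every sea $S$ satisfy $\ell(S\cap A_j)\,\ell(S\setminus A_j)\to0$.
\end{proposition}
\begin{proof}
Fix a block $\Lambda$, and put $m=\lceil K\log(2K/\epsilon)\rceil=o(n)$.
For $m\le k\le n-m$, (B2) and (\ref{ends}) show that $\one_{T^{(k)}A}$ is constant off $T^{(k)}N$ on every leaf over $\sigma^k\omega$.
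Let $\phi_{\Lambda,n}(y,z)$ be the fraction of times $0\le k<n$ at which the orbits of $y$ and $z$ are both in $\Lambda$.
Lemma \ref{box} gives
\[
\int_{A\times A^c}\phi_{\Lambda,n}\,d\ell^2=\frac1n\sum_{k<n}\ell(\Lambda_{\sigma^k\omega}\cap T^{(k)}A)\,\ell(\Lambda_{\sigma^k\omega}\setminus T^{(k)}A)\le C\eta+\frac{2m}n\to0.
\]
For almost every $\omega$, $\phi_{\Lambda,n}$ converges in $L^1(\ell^2)$ to a function $\phi_\Lambda$.
Enumerate the blocks and set $\phi=\sum_i2^{-i}\phi_{\Lambda_i}$.
Then $\int_{A_j\times A_j^c}\phi\to0$, and $\phi>0$ almost everywhere on $S\times S$ by (\ref{joint}).
\end{proof}

\subsection{Barriers between seas}

Let $X_S$ be the support of the restriction of $\ell$ to $S$.

\begin{lemma}\label{support}
For almost every $\omega$ and every sea $S$:
\begin{enumerate}
\item[(i)] $\overline{W^u(y)}=\overline{W^s(y)}=X_S$ for almost every $y\in S$;
\item[(ii)] $X_S$ meets every other sea in a null set.
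\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (\ref{ac}), for almost every $y\in S$, almost every point of $W^u(y)$ with respect to length lies in $(S\cap X_S)\setminus N_S$.
Hence $W^u(y)\subset X_S$.
For almost every $z\in S$, the orbits of $y$ and $z$ share a fixed block at arbitrarily negative times $-m$.
There the unstable leaf of the first meets the stable leaf of the second.
At time $0$ the intersection point lies on $W^u(y)$, within $Ke^{-m/K}$ of $z$.
So $W^u(y)$ is dense in $X_S$.
The stable case is symmetric.

(ii) Otherwise $F=(\Lambda_\omega\cap X_S)\setminus(S\cup N_S)$ has positive area for some block.
Leaves through $F$ avoid $S\setminus N_S$, so for $y$ as in (i) their union meets $W^u(y)$ in a set of zero length.
By Lemma \ref{crossing} with $\nu=\ell|_F$, the set $W^u(y)$ meets leaves through a subset of $F$ of positive area.
This contradicts (\ref{lip}).
\end{proof}

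Consider $\xi=(\omega,y,z)$ with $y,z$ in distinct seas $S,S'$.
For almost every such $\xi$ we have $z\in X_{S'}\setminus X_S$.
Let $V_\xi$ be the component of $M\setminus X_S$ containing $z$.
This family of open sets is invariant, and $V_\xi$ meets $S'$ in positive area.
By Lemma \ref{hopf},
\begin{equation}\label{separate}
S'\subset V_\xi\quad\text{and}\quad S\cap V_\xi=\emptyset\qquad\text{modulo null sets.}
\end{equation}

\begin{proposition}\label{barrier}
For almost every such $\xi$ and every $s>0$, the set $\partial V_\xi$ can be covered by $e^{o(n)}$ balls of $d_n$-radius $s$ with centres in $\partial V_\xi$.
\end{proposition}
\begin{proof}
We use two results on random maps over an ergodic base.
The variational principle \cite{Kifer,KL} says that the fibrewise topological entropy of an invariant measurable family of compact sets is almost surely the supremum of the relative entropies of the invariant measures over the base that it carries.
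Ruelle's inequality \cite{BB} bounds relative entropy by the integral of the sum of the positive Lyapunov exponents.

Suppose the claim fails.
Pass to an ergodic component of the three-point motion on which it fails, and on which Lemma \ref{support} still holds almost everywhere.
We obtain an ergodic measure $\nu$ on $\{(\xi,x):x\in\partial V_\xi\}$ with positive relative entropy over this component.
By Ruelle's inequality, $(\omega,x)\in H$ almost surely.
The fibre measures $\nu_\xi$ have no atoms, since otherwise ergodicity would make them finitely supported and the entropy would vanish.
Thus $\sup_x\nu_\xi(\{x':d(x,x')\le t\})\to0$ as $t\to0$.
By recurrence of $\xi$ and (B2), $\nu_\xi$ gives no mass to any leaf.

Take a block $\Lambda$ of positive measure for the projection of $\nu$ to the coordinates $(\omega,x)$, with parallelogram $R$.
Let $Y_\xi$ be one of the invariant families $W^u(y)$, $W^s(y)$, $V_\xi$.
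Each is path-connected and has $\partial V_\xi\subset X_S$ in its closure, so Lemma \ref{crossing} applies whenever $\nu_\xi(\Lambda_\omega)>0$.

Call $Y$ \emph{horizontal} if, for almost all these $\xi$, the set $Y_\xi$ contains a path in $R$ joining the left and right sides.
Define \emph{vertical} similarly.
Suppose the stable alternative of Lemma \ref{crossing} holds for a set of $\xi$ of positive measure.
Then there are $m_0$ and a set of $(\xi,x)$ of positive $\nu$-measure for which the conclusion of (B4) holds for a path in $Y_\xi$ at all return times $m\ge m_0$.
By ergodicity, almost every orbit visited this set more than $m_0$ steps ago, so $Y$ is horizontal.
In the same way, the unstable alternative makes $Y$ vertical.

For $W^u(y)$ the unstable alternative is impossible.
It would place uncountably many disjoint unstable leaves inside $W^u(y)$, which is a countable union of curves of finite length.
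So $W^u(y)$ is horizontal, and likewise $W^s(y)$ is vertical.
The family $V$ is horizontal or vertical, and so for some $\xi$ the set $V_\xi$ meets $W^s(y)$ or $W^u(y)$.
But both lie in $X_S$, which is disjoint from $V_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classthm}]
If (i) holds, choose $\epsilon_n=e^{-o(n)}$ so that the right side of (\ref{easy}) tends to zero for $A=E_n$; this gives (ii).
Proposition \ref{nocut} gives (ii)$\Rightarrow$(iii).

Let $\mathcal{G}$ be the class of sets satisfying (i).
Equivalently, $E\in\mathcal{G}$ if, for each $\delta>0$ and all large $n$, some $E_n$ has $\ell(E\,\Delta\,E_n)\le\delta$ and $\max_{0\le k\le n}\Per(T^{(k)}E_n)\le e^{\delta n}$.
The class $\mathcal{G}$ is closed under complements, finite unions and $L^1$ limits, so it is a $\sigma$-algebra.

If $E\subset M\setminus H_\omega$, then $\ell(E\cap G_{n,\chi})\to0$ for every $\chi>0$.
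Lemma \ref{weak}(ii) with $\epsilon=2e^{-4\chi n}$ shows that $E\in\mathcal{G}$.

Next let $V=V_\xi$ be as in Proposition \ref{barrier}.
Given $\delta$, take $\rho$ from Lemma \ref{reparam}, and $s\le\rho/4$ so small that the points of $V$ within $2s$ of $\partial V$ have area at most $\delta$.
For large $n$, the set $F$ of centres in Proposition \ref{barrier} has at most $e^{\delta n}$ elements.
Put $\psi=d_n(\cdot,F)$, and $V_t=V\cap\{\psi>t\}$ for $s<t<2s$.
Then $\ell(V\setminus V_t)\le\delta$.
Since $\psi\le s$ on $\partial V$, we have $\partial V_t\subset\{\psi=t\}$.
Almost everywhere,
\[
\big|\nabla\big(\psi\circ(T^{(k)})^{-1}\big)\big|\le\sum_{m=0}^n\big\|D\big(T^{(m)}\circ(T^{(k)})^{-1}\big)\big\|.
\]
The set $\{\psi<2s\}$ is covered by $e^{\delta n}$ balls of $d_n$-radius $\rho/2$.
The co-area formula and (\ref{yomdin}) therefore give
\[
\int_s^{2s}\sum_{k=0}^n\Per(T^{(k)}V_t)\,dt\le C(n+1)^2e^{2\delta n}.
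\]
For large $n$, some $t$ makes the integrand at most $e^{3\delta n}$.
Hence $V\in\mathcal{G}$.

By (\ref{separate}), each sea is the intersection of $H_\omega$ with countably many sets $V_\xi$, modulo null sets.
Thus every sea belongs to $\mathcal{G}$, which proves (iii)$\Rightarrow$(i).
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{app:main}

It remains to rule out coherent sets that are both small and strongly stretched.

\begin{proposition}\label{nosmall}
For almost every $\omega$ the following holds.
If a coherent sequence satisfies $\ell(A_j\cap G_{n_j,\chi})\ge a\,\ell(A_j)$ for some $a,\chi>0$ and all $j$, then $\limsup_j\ell(A_j)>0$.
\end{proposition}
\begin{proof}
We first specify $\omega$, independently of the sequence.
For a rational parallelogram $R$ and an integer $K$, consider the $\omega'$ admitting a compact family of disjoint graphs over the vertical side of $R$ that satisfies (B2) and (B3) and has area at least $1/K$.
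Let $\Omega_{R,K}$ be a Borel set of such $\omega'$ of maximal $\mathbb{P}$-measure.
Choose open sets $O_{R,K,i}\supset\Omega_{R,K}$ with $\mathbb{P}(O_{R,K,i}\setminus\Omega_{R,K})<1/i$.
We take $\omega$ satisfying the ergodic theorem for all continuous functions and for the countably many sets $O_{R,K,i}\setminus\Omega_{R,K}$.
We pass to subsequences freely.

\smallskip
(a) \emph{Full curves occur with positive frequency.}
For one coordinate vector $e$, the inequality $\max_{k\le n}|DT^{(k)}(x)e|\ge e^{\chi n}/2$ holds on a fraction at least $a/2$ of $A$.
Apply Lemma \ref{reparam} with $\delta=a\chi/4$.
Partition $M$ into segments parallel to $e$ of equal length $b\in[\rho\epsilon/4,\rho\epsilon/2]$.
Let $\tilde A$ be the union of those meeting $A\setminus N$, and let $\mu_j$ be normalised area on $\tilde A$.
By (\ref{ends}), $\tilde A\,\Delta\,A\subset N$, and $\mu_j(N)\to0$.

Form the generations $i\le J=\lfloor(n-1)/p\rfloor$ of each segment, as in Section \ref{sect:curves}.
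Let $\gamma_i(x)$ be the curve of generation $i$ containing $T^{(pi)}x$, and $w_i(x)$ the fraction of the original segment from which it comes.
Since $\gamma_i(x)$ has speed at most $1$,
\[
|DT^{(pi)}(x)e|\,b\,w_i(x)\le1.
\]
As $w_i$ decreases with $i$ and $\log(1/b)=o(n)$, it follows that
\[
-\int\log w_J\,d\mu_j\ge(a\chi/2-o(1))\,n.
\]
On the other hand, $\mu_j$ is uniform on each segment.
Each first cut contributes to this integral the entropy of a partition into at most $e^{\delta p}$ parts, which is at most $\delta p$.
A second cut contributes at most $p\log L$, and only where $\gamma_i(x)$ is full.
Hence the $\mu_j$-mean number of $i\le J$ with $\gamma_i(x)$ full is at least $\beta n$, for some $\beta>0$ and all large $j$.

\smallskip
(b) \emph{Limits of full curves are unstable.}
Let $\mathcal{C}$ be the $C^2$ closure of the balanced curves with speed in $[\rho/3,\rho]$.
It is compact because $r\ge3$.
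On $\Omega\times\mathcal{C}$ define
\[
\nu_j=\frac1n\sum_{i=1}^J\int_{\{x:\gamma_i(x)\text{ is full}\}}\delta_{(\sigma^{pi}\omega,\gamma_i(x))}\,d\mu_j(x).
\]
Take weak limits $\nu_j\to\nu$ and $\frac1n\sum_{k<n}\Theta^k_*(\delta_\omega\times\mu_j)\to\mu$.
Then $\nu$ has mass at least $\beta$, its marginal on $\Omega$ is at most $\mathbb{P}$, and $\mu$ is $\Theta$-invariant.
The image of $\nu\times dt$ under $(\omega',\gamma,t)\mapsto(\omega',\gamma(t))$ is at most $\mu$, because the corresponding inequality holds for each $j$.

Pulling a curve of generation $i$ back by $pm$ steps, where $m\le i$, gives a piece of weight at most $2^{-m}$ of an earlier curve.
Its speed is therefore at most $2^{-m}$.
This is a closed condition, so it holds for all $m$ and $\nu$-almost all $(\omega',\gamma)$.
By Oseledets' theorem for $\mu$, for almost every $(\omega',\gamma,t)$ the point $(\omega',\gamma(t))$ lies in $H$ and $\gamma'(t)$ spans its unstable direction.

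\smallskip
(c) \emph{Full curves cross stable leaves of definite area.}
Say that $\gamma\in\mathcal{C}$ \emph{crosses} $R$ if $\gamma((0,1))$ contains a graph of slope less than $1$ over the horizontal side of $R$, lying strictly between the top and bottom.
The curves crossing $R$ form an open set $U_R\subset\mathcal{C}$.
By (b) and Theorem \ref{pesin} for $\mu$, almost every $(\omega',\gamma(t))$ lies in a block whose parallelogram is so small that $\gamma$ crosses it through $\gamma(t)$.
One block $\Lambda$, with parallelogram $R$, serves for a set of positive measure.
So for a set of $(\omega',\gamma)$ of positive $\nu$-measure, a crossing arc of $\gamma$ meets $\Lambda_{\omega'}$ in positive length.
By (B3), the stable leaves over these $\omega'$ have positive area.
After increasing $K$, maximality of $\Omega_{R,K}$ gives $c:=\nu(\Omega_{R,K}\times U_R)>0$.

By weak convergence, $\liminf\nu_j(O_{R,K,i}\times U_R)\ge c$.
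By the choice of $\omega$, $\limsup\nu_j((O_{R,K,i}\setminus\Omega_{R,K})\times\mathcal{C})\le1/i$.
Therefore
\[
\liminf_j\nu_j(\Omega_{R,K}\times U_R)\ge c.
\]

\smallskip
(d) \emph{The coherent set contains these leaves.}
The terms of $\nu_j$ with $pi>n-K\log(2K/\epsilon)$ have mass $o(1)$.
Also, the fraction of the parameter interval of $\gamma_i(x)$ lying in $T^{(pi)}N$ has $\nu_j$-integral at most $\mu_j(N)=o(1)$.
For large $j$ we can thus find a time $k\le n-K\log(2K/\epsilon)$ with $\sigma^k\omega\in\Omega_{R,K}$, and an arc $\gamma\subset T^{(k)}\tilde A$ crossing $R$, such that $\ell_1(\gamma\cap T^{(k)}N)=o(1)$.

By (B3), $\gamma$ meets the leaves associated with $\sigma^k\omega$ in length at least $K^{-2}$.
By (B3) again, the leaves through $\gamma\setminus T^{(k)}N$ have area at least $K^{-3}/2$.
Each contains a point of $T^{(k)}(A\setminus N)$ and has diameter at most $\epsilon/2$ at time $n$.
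By (\ref{ends}), each lies in $T^{(k)}(A\cup N)$.
Hence $(1+128\eta)\ell(A)\ge K^{-3}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If the statement fails for $\omega$ and $\delta$, there is a coherent sequence none of whose members admits a set $A'$.
Put $\chi=\delta/6$, and let $Q_j$ be the sets of Lemma \ref{weak}(ii).

If $\ell(A_j\cap G_{n_j,\chi})/\ell(A_j)\to0$ along a subsequence, then $A'=Q_j$ works for large $j$ in that subsequence.
Otherwise Proposition \ref{nosmall} lets us assume $\ell(A_j)\ge c>0$.
By Proposition \ref{nocut} and a diagonal argument, we may also assume that $A_j\cap H_\omega$ converges in measure to a union $E$ of seas.
Take $E_n$ from Theorem \ref{classthm}(i), and put $A'=Q_j\cup E_{n_j}$.
Since $\ell(G_{n,\chi}\setminus H_\omega)\to0$, we have $\ell(A_j\,\Delta\,A')\to0$.
The images of $A'$ have perimeter at most $32e^{5\chi n_j}+e^{o(n_j)}$.
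So $A'$ works for large $j$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{specthm} and \ref{dissthm}}\label{app:spec}

\begin{lemma}\label{nofunction}
For almost every $\omega$ satisfying (d), there are no real unit vectors $f_j\in L^2_0$ with $\E_{\epsilon_j}(f_j)+\E_{\epsilon_j}(\P^{(n_j)}f_j)\to0$ and $\log(1/\epsilon_j)=o(n_j)$.
\end{lemma}
\begin{proof}
By (\ref{stretch}), $G_{n,\chi}=M$ for some $\chi>0$ and all large $n$, and $H_\omega=M$.
The pairs lying in a common sea form an invariant set for the two-point motion, so $M$ is a single sea.

Suppose such $f=f_j$ exist, and let $c$ be a median of $f$.
One of the functions $g=(f-c)_\pm$ has $\|g\|^2\ge1/2$.
The sets $A_t=\{g^2>t\}$ have area at most $1/2$, and
\[
\int_0^\infty\ell(A_t)\,dt=\|g\|^2,\qquad
\int_0^\infty\E_\epsilon(\one_{T^{(k)}A_t})\,dt\le2\|g\|\,\E_\epsilon(\P^{(k)}f)^{1/2},\quad k=0,n.
\]
By (\ref{easy}), suitable levels give a coherent sequence $A_j$ with $\ell(A_j)\le1/2$.
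Proposition \ref{nocut} gives $\ell(A_j)\to0$, contradicting Proposition \ref{nosmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specthm}]
(c)$\Rightarrow$(d).
If $x\notin G_{n,\chi}$, take a mean-zero bump function scaled to the disc of Lemma \ref{weak}(i).
Its Rayleigh quotient gives $|\lambda_2^{(n)}|\le Ce^{10\chi n}$.
Hence exponential growth of $|\lambda_2^{(n)}|$ implies (\ref{stretch}).

(a)$\Rightarrow$(c).
The eigenvalue grows exponentially by (\ref{cheeger}), so (\ref{stretch}) holds and $H_\omega=M$.
A sea of area less than $1$ would contradict (a), by Theorem \ref{classthm}.
Thus $M$ is a single sea.
This property is shift-invariant, so after discarding a null set of $\omega$ we may assume that it holds almost surely.
By Lemma \ref{hopf}, an invariant set of the two-point motion then depends on neither spatial coordinate.
It is trivial because $\mathbb{P}$ is ergodic.

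(d)$\Rightarrow$(b).
If (b) fails, there are real unit vectors $f\in L^2_0$ with $\|\Le f\|\to1$ along a sequence with $\log(1/\epsilon)=o(n)$.
By (\ref{energy}), $\E_\epsilon(f)\to0$ and $\|f-\D f\|\to0$.
Then $\|\D\P^{(n)}f\|\to1$, so $\E_\epsilon(\P^{(n)}f)\to0$.
This contradicts Lemma \ref{nofunction}.

(b)$\Rightarrow$(a).
Let $\epsilon=e^{-\eta n}$, $\ell(A)\le1/2$ and $f=\one_A-\ell(A)$.
The left side of (\ref{easy}) equals $\|f\|^2-\langle\Le f,\P^{(n)}f\rangle\ge\eta\,\ell(A)/2$.
Therefore $\mathbf{h}^D_{n+1}\ge\eta e^{\eta n}/(2n+2)$.
\end{proof}

For continually present diffusion we need an averaging estimate.
Estimates for fixed durations and fixed smooth data appear in \cite{Krol,KS}; we require operator norm and logarithmic durations.
Let $\triangle_t=(\P^{(t)})^*\triangle\P^{(t)}$ and $\mathcal{A}_t=\int_0^t\triangle_s\,ds$, so that $\mathcal{A}_t/t$ is the continuous-time dynamic Laplacian.

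\begin{lemma}\label{averaging}
For $0<\kappa\le1$ and $t\ge0$, one has $\|(\P^{(t)})^*\Sk_t-e^{\kappa\mathcal{A}_t}\|_{L^2\to L^2}\le Ce^{Ct}\sqrt\kappa$, where $C$ depends only on the bounds for $u$.
\end{lemma}
\begin{proof}
The operator $(\P^{(t)})^*\Sk_t$ propagates $\partial_tw=\kappa\triangle_tw$, and the propagators of this equation are contractions.
Differentiating the exponential by Duhamel's formula and integrating by parts in $s$ gives
\[
(\partial_t-\kappa\triangle_t)e^{\kappa\mathcal{A}_t}=\kappa^2\int_0^1(1-s)\,e^{s\kappa\mathcal{A}_t}[\mathcal{A}_t,\triangle_t]\,e^{(1-s)\kappa\mathcal{A}_t}\,ds.
\]
The commutator is a skew-symmetric differential operator of order three, with coefficients bounded by $Cte^{Ct}$.
The operator $\mathcal{A}_t/t$ has ellipticity at least $e^{-Ct}$ and coefficients bounded in $C^3$ by $Ce^{Ct}$.
Elliptic estimates and the spectral theorem give
\[
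\|e^{s\kappa\mathcal{A}_t}\|_{L^2\to H^3}\le Ce^{Ct}\big(1+(\kappa t)^{-3/2}\big),\qquad1/2\le s\le1.
\]
Apply this to the right-hand exponential in the integral when $s\le1/2$, and to the left-hand one, by taking adjoints, when $s\ge1/2$.
The error term has norm at most $Ce^{Ct}\sqrt{\kappa/t}$.
Integration in time proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dissthm}]
(d)$\Rightarrow$(e).
Suppose (e) fails, fix $j$, and put $n=\lceil j|\log\kappa|\rceil$.
Along a sequence $\kappa\to0$ there are real unit vectors $f\in L^2_0$ with $\|\Sk_nf\|\to1$.
Divide $[0,n]$ into a bounded number of intervals of length at most $c|\log\kappa|$, where $c$ is so small that the error in Lemma \ref{averaging} tends to zero on each.
A self-adjoint operator $0\le B\le I$ satisfies $\|w-Bw\|^2\le\|w\|^2-\|Bw\|^2$.
Applying this to the averaged operator on each interval in turn, we obtain
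\[
\sup_{0\le t\le n}\|\Sk_tf-\P^{(t)}f\|\to0.
\]
The energy identity gives $\kappa\int_0^n\|\nabla\Sk_tf\|^2\,dt\to0$.
Choose suitable times in $[0,1]$ and $[n-1,n]$, and transport the solution from them to times $0$ and $n$.
This shows that $f$ and $\P^{(n)}f$ each lie within $o(1)$ of a function $g$ with $\kappa\|\nabla g\|^2\to0$.
For $\epsilon=\sqrt\kappa$ we have $\E_\epsilon(g)\le\kappa\|\nabla g\|^2$, so $\E_\epsilon(f)+\E_\epsilon(\P^{(n)}f)\to0$.
Choosing one sufficiently small $\kappa$ for each $j$ contradicts Lemma \ref{nofunction}.

(e)$\Rightarrow$(a).
For a set $B$, the function $g=e^{\kappa\triangle}\one_B$ satisfies
\[
\|g-\one_B\|_1\le C\sqrt\kappa\Per B,\qquad\|\nabla g\|_1+\|\nabla^2g\|_1\le C\kappa^{-1/2}\Per B.
\]
By Duhamel's formula applied to $g$, the evolutions of $\one_B$ with and without diffusion differ by at most $C\sqrt\kappa\Per B$ in $L^1$ after one unit of time.
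The solution operators contract $L^1$, so
\[
\|\Sk_n\one_A-\one_{T^{(n)}A}\|_1\le C\sqrt\kappa\sum_{k<n}\Per(T^{(k)}A).
\]
By (e) there are $c,\eta>0$ such that $\|\Sk_n\|_{L^2_0\to L^2_0}\le1-\eta$ for $\kappa=e^{-cn}$ and all large $n$.
For $\ell(A)\le1/2$ and $f=\one_A-\ell(A)$, the left side above is at least $\|f\|^2-\langle\Sk_nf,\P^{(n)}f\rangle\ge\eta\,\ell(A)/2$.
Hence $\mathbf{h}_n^D\ge\eta e^{cn/2}/(2Cn)$.
\end{proof}

\end{document}
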